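\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\centerline{\Large\bf A short proof of duality for the}
\smallskip
\centerline{\Large\bf branching-coalescing superprocess}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We give a short proof of the balls-in-boxes duality between two
systems of coalescing Brownian motions. The positions of the balls
relative to the boxes form a zero-one matrix whose law is determined
by its expected minors, and this reduces the duality to the case of
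one particle. We then deduce Zhou's theorem on the existence and the
Laplace functional of the superprocess with coalescing Brownian
spatial motion. Neither proof uses random walk approximation or a
tightness criterion.

\section{Introduction}

Let finitely many particles perform coalescing Brownian motions on the
line. Give each particle a mass that evolves as a Feller branching
process, and add the masses of particles that meet. The high density
limit $Z$ of this system is the {\it superprocess with coalescing
Brownian spatial motion}, introduced by Dawson, Li and Zhou
\cite{DLZ04}. Zhou \cite{Zh05} described $Z$ by duality. His main
result has two parts: a ``balls-in-boxes'' duality for coalescing
Brownian motions \cite[Theorem 2.1]{Zh05}, and the convergence of the
particle system together with a formula for the Laplace functional of
the limit \cite[Theorem 3.2]{Zh05}. We prove both parts in full, as
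Theorems \ref{dual} and \ref{lap} below.

Self-duality of coalescing Brownian motions goes back to Arratia
\cite{Ar79}, and pathwise versions were developed in \cite{TW98} and
\cite{STW00}. Special cases of the balls-in-boxes form appear in
\cite{XZ05}, and the general case is due to Evans and Zhou
\cite{EZ04}. The proof in \cite{EZ04} and \cite{Zh05} compares the
generators of two coalescing random walks case by case and then appeals
to an invariance principle. The graphical duality of discrete time
walks can replace the first step, but one must still pass to the limit
for the whole coalescing system.

The work closest to ours is that of Warren \cite[Section 5]{Wa07}. He
expresses the distribution function of a coalescing Brownian motion as
a determinant. To do so he writes the indicator of an orthant as the
determinant of a shifted zero-one matrix, expands it in minors, and
integrates each minor by the Karlin--McGregor formula \cite{KM59}. The
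duality can be derived from the symmetry of his formula, once the
balls-in-boxes events have been reduced to orthants for square
subsystems. Other approaches to determinantal formulas for coalescing
particles are given in \cite{SU26} and \cite{Sn26}.

We take from Warren the idea of applying the Karlin--McGregor formula
to the minors of a zero-one matrix. Our observation is that no formula
for the distribution is then needed, because a triangularity argument
shows that the expected minors already determine the law of the matrix.
This removes the shifted determinant, its expansion and the reduction
to orthants. The only probabilistic computation left is one application
of the strong Markov property.

For the superprocess we use the fact that only a Poisson number of
families survive to any positive time. This fact underlies the
excursion constructions in \cite{DL03} and \cite{DLZ04}. Here it shows
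that the particle systems converge in total variation away from time
zero. That replaces both the semimartingale tightness argument in
\cite{Zh05} and the approximation needed there to pass to the limit on
half-open intervals.

Section \ref{sec-dual} proves the duality, and Section \ref{sec-ex}
applies it to $Z$. As in \cite{Zh05}, we write $\bP[\,\cdot\,]$ for
expectation and $1\{B\}$ for the indicator of $B$.

\section{Duality for coalescing Brownian motions}\label{sec-dual}

Take independent standard Brownian motions $B_1,\ldots,B_m$ starting at
$x_1,\ldots,x_m$. Let particle $i$ follow $B_i$ until it meets a
particle of lower index, and let it follow that particle afterwards.
The resulting process $\XX=(X_1,\ldots,X_m)$ is a {\it coalescing
Brownian motion}. Each $X_i$ is a Brownian motion, and the order of the
particles is preserved.

We use the standard fact that any subfamily of the $X_i$, labelled in
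any order, is again a coalescing Brownian motion. Indeed, by L\'evy's
theorem applied between successive meetings, a coalescing Brownian
motion is the same as a continuous martingale with
$\langle X_i,X_j\rangle_t=t-T_{ij}\wedge t$, where $T_{ij}$ is the
first meeting time of $X_i$ and $X_j$. This description passes to
subfamilies and does not depend on the labels.

\begin{Theo}\label{dual}
Let $\XX$ and $\YY$ be coalescing Brownian motions starting at
$x_1\le\ldots\le x_m$ and $y_1\le\ldots\le y_n$, respectively. For
every $t\ge0$, the two $m\times(n-1)$ arrays
\begin{equation}\label{arrays}
\bigl(1\{X_i(t)\in\,]y_j,y_{j+1}]\}\bigr)
\quad\text{and}\quad
\bigl(1\{x_i\in\,]Y_j(t),Y_{j+1}(t)]\}\bigr)
\end{equation}
have the same distribution.
\end{Theo}

Relabelling the $x_i$ permutes the rows of both arrays in the same way,
so the theorem also holds when the $x_i$ are not ordered.

The proof rests on two lemmas. Call an $m\times n$ zero-one matrix $a$
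a {\it staircase} if $a_{ij}=1$ implies $a_{i'j'}=1$ for all $i'\le i$
and $j'\ge j$. We order staircases entrywise, and we give the empty
minor the value $1$.

\begin{Lemma}\label{stair}
Two random $m\times n$ staircases $A$ and $A'$ with the same expected
minors have the same distribution.
\end{Lemma}

\begin{proof}
Suppose not, and let $a$ be maximal among the staircases with
$\bP\{A=a\}\ne\bP\{A'=a\}$. A {\it corner} of $a$ is an entry $1$ that
has no other entry $1$ weakly below it and weakly to its left. The
corners lie at positions $(i_1,j_1),\ldots,(i_k,j_k)$ with
$i_1<\ldots<i_k$ and $j_1<\ldots<j_k$. Consider the minor
\[
D(b):=\det\bigl(b_{i_rj_s}\bigr)_{1\le r,s\le k}.
\]
For $b=a$ this matrix is upper triangular with unit diagonal, so
$D(a)=1$.

A staircase $b$ that equals $1$ at every corner of $a$ satisfies
$b\ge a$. So if $b\not\ge a$, then $b_{i_pj_p}=0$ for some $p$, and
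hence $b_{i_rj_s}=0$ whenever $r\ge p\ge s$. The first $p$ columns are
then supported on $p-1$ rows, and $D(b)=0$. By the maximality of $a$,
\begin{align*}
\bP[D(A)]-\bP[D(A')]
&=\sum_{b\ge a}D(b)\bigl(\bP\{A=b\}-\bP\{A'=b\}\bigr)\\
&=\bP\{A=a\}-\bP\{A'=a\}\ne0,
\end{align*}
which is a contradiction.
\end{proof}

The second lemma is a form of the Karlin--McGregor formula
\cite{KM59}. We include the classical argument.

\begin{Lemma}\label{km}
For a coalescing Brownian motion $(X_1,\ldots,X_k)$ and bounded Borel
functions $f_1,\ldots,f_k$,
\[
\bP\bigl[\det\bigl(f_j(X_i(t))\bigr)\bigr]
=\det\bigl(\bP[f_j(X_i(t))]\bigr).
\]
\end{Lemma}

\begin{proof}
The identity holds for the independent motions $B_i$, because a
determinant is linear in each row. So it suffices to show that
$\det(f_j(X_i(t)))$ and $\det(f_j(B_i(t)))$ have the same mean.

Let $\tau$ be the first time that two of the $B_i$ meet. On
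$\{\tau>t\}$ the two determinants are equal. On $\{\tau\le t\}$ the
first has two equal rows and vanishes. On the same event, given the
past up to $\tau$, the rows of the second are independent and two of
them have the same mean, by the strong Markov property. Its conditional
mean therefore vanishes as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
The $m\times n$ matrices
\[
A_{ij}:=1\{X_i(t)\le y_j\},\qquad A'_{ij}:=1\{x_i\le Y_j(t)\}
\]
are staircases. They have the same mean, because $X_i(t)-x_i$ and
$y_j-Y_j(t)$ have the same law. By Lemma \ref{km}, applied to
subfamilies of $\XX$, the expected minors of $A$ are the minors of this
mean. The same holds for $A'$, by Lemma \ref{km} applied to subfamilies
of $\YY$ with rows and columns exchanged. By Lemma \ref{stair}, $A$ and
$A'$ have the same distribution. The arrays in (\ref{arrays}) are
$(A_{i,j+1}-A_{ij})$ and $(A'_{i,j+1}-A'_{ij})$.
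\end{proof}

\begin{Rem}
The same proof gives the duality for continuous time coalescing nearest
neighbor walks \cite[Lemma 2.2]{Zh05}. There $\XX$ lives on $\bZ$ and
steps right with probability $p$, while $\YY$ lives on $\bZ+\frac12$
and steps right with probability $1-p$. Two walks of the same system
cannot cross without meeting, and $X_i(t)-x_i$ and $y_j-Y_j(t)$ again
have the same law.
\end{Rem}

\begin{Rem}
A minor of $A$ or $A'$ is the indicator that the chosen balls interlace
with the chosen endpoints of boxes. The equality of the expected minors
is thus a form of the known intertwining of Karlin--McGregor
semigroups; see \cite{Wa07}, \cite{AOW19} and \cite{As18}.
Lemma \ref{stair} says that these equalities, taken over all
subfamilies, contain the whole duality.
\end{Rem}

\section{Existence and uniqueness of the superprocess}\label{sec-ex}

Fix $\gamma>0$. A {\it Feller branching process} is a nonnegative
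solution of $d\xi=\sqrt{\gamma\xi}\,dB$. It is a continuous Markov
process and a martingale, and it is absorbed at $0$. If $\xi(0)=x$,
then $\bP[\xi(t)^2]=x^2+\gamma tx$ and, for $t>0$ and $\lambda\ge0$,
\begin{equation}\label{feller}
\bP\bigl[e^{-\lambda\xi(t)}\bigr]
=\exp\Bigl\{-\frac{2\lambda x}{2+\lambda\gamma t}\Bigr\}
=\exp\Bigl\{-cx\Bigl(1-\frac{c}{c+\lambda}\Bigr)\Bigr\},
\qquad c=\frac{2}{\gamma t};
\end{equation}
see \cite[Chapter II]{Pe02}. Thus $\xi(t)$ is the sum of a
Poisson$(cx)$ number of independent exponential variables of rate $c$.

Let $Z_0$ be a finite measure on $\bR$ with total mass $\bar z>0$. Let
$(X_1,\ldots,X_m)$ be a coalescing Brownian motion whose starting
points $x_1,\ldots,x_m$ are i.i.d.\ with law $Z_0/\bar z$.
Independently of it, let $\xi_1,\ldots,\xi_m$ be independent Feller
branching processes starting at $\bar z/m$. The particle system is
\[
Z^{(m)}_t:=\sum_{i=1}^m\xi_i(t)\,\delta_{X_i(t)}.
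\]

Write $\mu(f)=\int f\,d\mu$. On the space $M_F(\bR)$ of finite measures
we use the bounded Lipschitz metric
\[
d(\mu,\nu):=\sup\bigl\{|\mu(f)-\nu(f)|:\ |f|\le1,\
\mathrm{Lip}(f)\le1\bigr\},
\]
which is complete and separable and induces weak convergence
\cite[Chapter 8]{Bo07}. The path space $C(M_F(\bR))$, with the topology
of locally uniform convergence, is then complete and separable under
$\sup_{t\ge0}e^{-t}(1\wedge d(w_t,w'_t))$. Consequently the Prohorov
metric on its probability laws is complete and induces weak convergence
\cite[Theorems 3.1.7 and 3.3.1]{EK86}.

We first describe the limit after a time $\eps>0$. Put
$c=2/(\gamma\eps)$ and let $N$ be Poisson$(c\bar z)$. Given $N$, take
a coalescing Brownian motion $(X_1,\ldots,X_N)$ started at time $0$
from i.i.d.\ points $x_1,\ldots,x_N$ with law $Z_0/\bar z$.
Independently of it, take independent Feller branching processes
$\eta_1,\ldots,\eta_N$ started at time $\eps$ from independent
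exponential variables $e_1,\ldots,e_N$ of rate $c$. Set
\[
W^\eps_t:=\sum_{k=1}^N\eta_k(t)\,\delta_{X_k(t)},\qquad t\ge\eps.
\]

\begin{Lemma}\label{late}
The laws of $(Z^{(m)}_t)_{t\ge\eps}$ and $(W^\eps_t)_{t\ge\eps}$ differ
by at most $(c\bar z)^2/(2m)$ on every Borel set.
\end{Lemma}

\begin{proof}
By (\ref{feller}) and Poisson thinning, we may generate
$\xi_1(\eps),\ldots,\xi_m(\eps)$ by giving each of $e_1,\ldots,e_N$ to
an independent, uniformly chosen particle and adding up what each
particle receives. The probability that some particle is chosen twice
is at most $\bP[N(N-1)/2]/m=(c\bar z)^2/(2m)$.

Condition on $N$ and on the choices, and suppose that the choices are
distinct. The particles not chosen have mass zero from time $\eps$ on.
The masses of the $N$ chosen particles evolve as
$\eta_1,\ldots,\eta_N$. The choices are independent of the motion, so
the paths of these particles form a coalescing Brownian motion from $N$
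i.i.d.\ points with law $Z_0/\bar z$. Hence the conditional law of
$(Z^{(m)}_t)_{t\ge\eps}$ is the law of $W^\eps$ given $N$.
\end{proof}

Before time $\eps$ the particle system stays close to $Z_0$.

\begin{Lemma}\label{early}
As $\eps\to0$ and $m\to\infty$ jointly,
$\sup_{t\le\eps}d(Z^{(m)}_t,Z_0)\to0$ in probability.
\end{Lemma}

\begin{proof}
Put $V_t:=\sum_{i=1}^m\xi_i(t)\delta_{x_i}$. Then
\[
d(Z^{(m)}_t,Z_0)\le
S_t:=\sum_{i=1}^m\xi_i(t)\,|X_i(t)-x_i|+d(V_t,Z_0).
\]
Each term of the sum is a nonnegative martingale times an independent
submartingale, and $d(V_t,Z_0)$ is a supremum of absolute values of
martingales. So $S$ is a continuous nonnegative submartingale, and by
Doob's inequality it suffices to show that $\bP[S_\eps]\to0$.

At time $\eps$ the sum has mean at most $\bar z\sqrt\eps$. For bounded
continuous $f$, the variable $V_\eps(f)$ is a sum of $m$ i.i.d.\ terms.
Its mean is $Z_0(f)$, and its variance is at most
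$\|f\|_\infty^2(\bar z^2/m+\gamma\eps\bar z)$, which tends to $0$.
Countably many such $f$ determine weak convergence, so
$d(V_\eps,Z_0)\to0$ in probability. This convergence also holds in
mean, since $d(V_\eps,Z_0)\le V_\eps(\bR)+\bar z$ is bounded in $L^2$.
\end{proof}

\begin{Theo}\label{lap}
The sequence $Z^{(m)}$ converges weakly in $C(M_F(\bR))$ to a process
$Z$ starting at $Z_0$. Let $t>0$ and $a_1,\ldots,a_n\ge0$, and let
$(Y_1,\ldots,Y_{2n})$ be a coalescing Brownian motion starting at
$y_1\le\ldots\le y_{2n}$. Put
\[
h_t(x):=\sum_{j=1}^na_j\,1\{x\in\,]Y_{2j-1}(t),Y_{2j}(t)]\}.
\]
Then
\begin{equation}\label{formula}
\bP\Bigl[\exp\Bigl\{-\sum_{j=1}^na_jZ_t(]y_{2j-1},y_{2j}])\Bigr\}\Bigr]
=\bP\Bigl[\exp\Bigl\{-\int_\bR Z_0(dx)\,
\frac{2h_t(x)}{2+\gamma t\,h_t(x)}\Bigr\}\Bigr].
\end{equation}
\end{Theo}

\begin{proof}
Fix $\delta>0$. The distance between the paths $Z^{(m)}$ and
$Z^{(m)}_{\cdot\vee\eps}$ is at most
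$2\sup_{t\le\eps}d(Z^{(m)}_t,Z_0)$. By Lemma \ref{early} we can choose
$\eps$ so that their laws are within Prohorov distance $\delta$ for all
large $m$. By Lemma \ref{late}, the law of $Z^{(m)}$ is then within
$2\delta$ of the law of $W^\eps_{\cdot\vee\eps}$ for all large $m$. The
laws of the $Z^{(m)}$ thus form a Cauchy sequence, and so they
converge. The limit $Z$ starts at $Z_0$ by Lemma \ref{early}.

Now apply Lemma \ref{late} with $\eps=t$, so that $c=2/(\gamma t)$. It
shows that $Z_t$ has the law of
$W^t_t=\sum_{k=1}^Ne_k\delta_{X_k(t)}$. Take $\YY$ independent of
everything else, and let $h:=\sum_ja_j1\{]y_{2j-1},y_{2j}]\}$. Given
$N$, $(x_k)$ and $(e_k)$, Theorem \ref{dual} says that the vectors
$(h(X_k(t)))_{k\le N}$ and $(h_t(x_k))_{k\le N}$ have the same law.
Therefore
\begin{align*}
\bP\bigl[e^{-Z_t(h)}\bigr]
&=\bP\Bigl[\exp\Bigl\{-\sum_{k=1}^Ne_kh_t(x_k)\Bigr\}\Bigr]
=\bP\Bigl[\prod_{k=1}^N\frac{c}{c+h_t(x_k)}\Bigr]\\
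&=\bP\Bigl[\exp\Bigl\{-\int_\bR Z_0(dx)\,
\frac{c\,h_t(x)}{c+h_t(x)}\Bigr\}\Bigr].
\end{align*}
The last step uses that, given $\YY$, the points $x_1,\ldots,x_N$ form
a Poisson process with intensity $cZ_0$. Substituting $c=2/(\gamma t)$
gives (\ref{formula}).
\end{proof}

\begin{Rem}
Formula (\ref{formula}) concerns one time only. The argument above
obtains uniqueness of the limit as a process without it, and also
identifies the law of $(Z_t)_{t\ge\eps}$ as that of $W^\eps$ for every
$\eps>0$.
\end{Rem}

\end{document}
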